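\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\title[Kloosterman sums for Dyson's rank]
{A short proof of the vanishing of the Kloosterman sums for Dyson's rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sun showed that Dyson's rank identities modulo $5$ and $7$ hold term by term in
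the exact formulae for ranks: the corresponding combinations of Kloosterman sums
are zero for every modulus. We give a short proof of this theorem. Writing the
eta multiplier as a Gauss sum reduces all the identities, for all moduli, to two
small tables which can be checked by hand. The proof needs no congruences for
Dedekind sums and no separate cases at the primes $2$ and $3$.
\end{abstract}

\maketitle

\section{Introduction}

The number $p(n)$ of partitions of $n$ satisfies Ramanujan's congruences
\[
p(5n+4)\equiv 0\Mod 5,\qquad p(7n+5)\equiv 0\Mod 7 .
\]
To account for them, Dyson \cite{Dyson} attached to each partition its
\emph{rank}, the largest part minus the number of parts. Write $N(r,p;n)$ for
the number of partitions of $n$ whose rank is $r$ modulo $p$. Dyson's
conjectures on these numbers became a theorem of Atkin and Swinnerton-Dyer.

\begin{theorem}[\cite{ASD}]\label{thm:ASD}
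Let $n\ge0$, and in the line labelled \textup{($p$-$k$)} let $N_r$ stand for
$N(r,p;pn+k)$. Then
\begin{gather*}
N_1=N_2;\tag{5-1}\\
N_0=N_2;\tag{5-2}\\
N_0=N_1=N_2;\tag{5-4}\\
N_2=N_3;\tag{7-0}\\
N_1=N_2=N_3;\tag{7-1}\\
N_0=N_3;\tag{7-2}\\
N_0=N_2,\quad N_1=N_3;\tag{7-3}\\
N_0=N_1=N_3;\tag{7-4}\\
N_0=N_1=N_2=N_3;\tag{7-5}\\
N_0+N_1=N_2+N_3.\tag{7-6}
\end{gather*}
\end{theorem}

Since $N_r=N_{-r}$, the lines (5-4) and (7-5) contain the two congruences above.
Atkin and Swinnerton-Dyer worked with $q$-series, and Garvan \cite{Garvan19}
later found a proof through modular forms of weight one. A third route starts
from Bringmann's asymptotic formula \cite{Bringmann} for
\[
A\Big(\frac \ell p;n\Big):=\sum_{r\Mod p}N(r,p;n)\,e\Big(\frac{r\ell}p\Big),
\qquad e(x):=e^{2\pi ix},
\]
which Sun proved to be exact when it is summed to infinity. From now on
$p\in\{5,7\}$, $1\le\ell\le p-1$, and $c=pc'$ is a positive multiple of $p$. Put
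\begin{equation}\label{eq:Sp}
S_p^{(\ell)}(n,c):=\sin\big(\tfrac{\pi\ell}p\big)
\Big(e(-\tfrac18)S_{\infty\infty}^{(\ell)}(0,n,c,\mu_p)
+2\sqrt p\,S_{0\infty}^{(\ell)}(0,n,c',\mu_p;0)\Big).
\end{equation}
The two Kloosterman sums are defined in \eqref{eq:Sinf} and \eqref{eq:S0}. The
second is zero unless $p=7$ and $c'\ell\equiv\pm1\Mod 7$.

\begin{theorem}[{\cite[Corollary~2.2]{SunExact}}]\label{thm:exact}
For $n\ge1$,
\[
A\Big(\frac\ell p;n\Big)=\frac{2\pi}{(24n-1)^{1/4}}\sum_{c>0,\ p\mid c}
\frac{S_p^{(\ell)}(n,c)}{c}\,I_{\frac12}\Big(\frac{\pi\sqrt{24n-1}}{6c}\Big).
\]
\end{theorem}

Sun then discovered that Dyson's identities hold for each $c$ separately. To
state this, set $C_p^{a,b}:=\cos(\frac{a\pi}p)-\cos(\frac{b\pi}p)$ and
\[
\Delta_p^{r,r'}(n,c):=\sum_{\ell=1}^{(p-1)/2}C_p^{2r\ell,\,2r'\ell}\,S_p^{(\ell)}(n,c).
\]
The purpose of this paper is to give a short proof of the following result.

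\begin{theorem}[{\cite[Theorem~1.3]{SunVanishing}}]\label{thm:main}
Let $n\in\Z$ and let $c$ be a positive multiple of $p$.

\textup{(i)} For every $1\le\ell\le p-1$,
\begin{align*}
S_5^{(\ell)}(5n+4,c)&=0,\tag{5-4}\\
S_7^{(\ell)}(7n+5,c)&=0.\tag{7-5}
\end{align*}

\textup{(ii)} Moreover,
\begin{align*}
\Delta_5^{1,2}(5n+1,c)&=0,\tag{5-1}\\
\Delta_5^{0,2}(5n+2,c)&=0,\tag{5-2}\\
\Delta_7^{2,3}(7n,c)&=0,\tag{7-0}\\
\Delta_7^{1,2}(7n+1,c)=\Delta_7^{2,3}(7n+1,c)&=0,\tag{7-1}\\
\Delta_7^{0,3}(7n+2,c)&=0,\tag{7-2}\\
\Delta_7^{0,2}(7n+3,c)=\Delta_7^{1,3}(7n+3,c)&=0,\tag{7-3}\\
\Delta_7^{0,1}(7n+4,c)=\Delta_7^{1,3}(7n+4,c)&=0,\tag{7-4}\\
\Delta_7^{0,2}(7n+6,c)+\Delta_7^{1,3}(7n+6,c)&=0.\tag{7-6}
\end{align*}
\end{theorem}

\begin{remark}
Our (7-5) combines (7-5,1) and (7-5,2) of \cite{SunVanishing}. Reducing the
superscripts of $C_p^{a,b}$ modulo $2p$ and up to sign turns (ii) into the eleven
relations listed there, multiplied by $e(-\frac18)$ when $p=5$.

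The definition of $S_7^{(\ell)}(n,c)$ printed in \cite{SunVanishing} has $7n+5$
in place of $n$ inside $S_{0\infty}^{(\ell)}$. This is a misprint:
\eqref{eq:Sp} is the quantity in the exact formula and the one treated in
\cite[\S6.3]{SunVanishing}. With the printed definition, (7-0) would fail at
$n=0$, $c=14$, because $S_{0\infty}^{(3)}(0,n,2,\mu_7;0)=(-1)^{n+1}$.
\end{remark}

By finite Fourier inversion and Theorem~\ref{thm:exact}, for $n\geq1$ we have
\[
N(r,p;n)-N(r',p;n)=\frac{4\pi}{p(24n-1)^{1/4}}\sum_{c>0,\ p\mid c}
\frac{\Delta_p^{r,r'}(n,c)}{c}\,I_{\frac12}\Big(\frac{\pi\sqrt{24n-1}}{6c}\Big).
\]
The empty partition satisfies (7-0) trivially, so we recover Sun's application.

\begin{corollary}[{\cite[Corollary~1.4]{SunVanishing}}]
Theorems~\ref{thm:exact} and~\ref{thm:main} imply Theorem~\ref{thm:ASD}.
\end{corollary}

The only earlier proof of Theorem~\ref{thm:main} known to us is Sun's. It groups
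the terms of $S_{\infty\infty}^{(\ell)}$ by their class modulo $c'$ and finds the
angles within each group from congruences for Dedekind sums. This is done
according to the class of $c'$ modulo $30$ or $42$. A further case analysis
locates the terms of $S_{0\infty}^{(\ell)}$, and each relation is then matched
with trigonometric identities. Many of the cases appear in an online supplement.

We instead determine $S_p^{(\ell)}(n,c)$ as a function of $\ell$
(Proposition~\ref{prop:shape}). When $p\nmid c'$, the two Kloosterman sums have a
common factor which is independent of $\ell$. It carries all the arithmetic at
$2$ and $3$ and never has to be evaluated. What remains is a sum of $p$-th roots
of unity with small explicit integer coefficients. Neither Theorem~\ref{thm:ASD}
nor any result of \cite{SunExact,SunVanishing} is used in the proof.

The tools are classical. The expression of the eta multiplier as a Gauss sum goes
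back to Fischer \cite{Fischer}, and it is closely related to Selberg's formula
for the sums $A_k(n)$ in Rademacher's series. Whiteman \cite{Whiteman} used that
formula to reprove Lehmer's factorization of $A_k(n)$, and we follow the same
plan. We also use the device behind the evaluation of Sali\'e sums \cite{Salie}
and Eisenstein's finite Fourier expansion of the sawtooth function (see
\cite{RG}). The shift $d\mapsto d+c'$ in \S\ref{sec:ramified} is taken from
\cite{SunVanishing}. The cyclotomic units in Proposition~\ref{prop:shape} are
familiar from the dissections of the rank generating function \cite{Garvan88},
whose symmetries are studied in \cite{GS}.

Section~\ref{sec:notation} contains the definitions and two classical lemmas.
Section~\ref{sec:i} proves Proposition~\ref{prop:shape}, which includes part (i)
of Theorem~\ref{thm:main}. Section~\ref{sec:ii} deduces part (ii).

\section{Notations}\label{sec:notation}

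A sum over $x\,(k)$ runs through the residue classes modulo $k$, and a sum over
$x\,(k)^*$ through the invertible ones. For $k=1$ both have one term. For
$k\ge1$ and $(h,k)=1$, let $\bar h$ be an inverse of $h$ modulo $k$, and put
\[
\psi(h,k):=e^{-\pi i s(h,k)},
\]
where $s(h,k)$ is the Dedekind sum. The first Kloosterman sum is
\begin{equation}\label{eq:Sinf}
S_{\infty\infty}^{(\ell)}(0,n,c,\mu_p):=e(-\tfrac18)\sum_{d\,(c)^*}
\frac{(-1)^{\ell c}\,e\big(-\frac{3c'a\ell^2}{2p}\big)}{\sin(\frac{\pi a\ell}p)}\,
\psi(d,c)\,e\Big(\frac{nd}c\Big),
\end{equation}
where, here and below, $ad\equiv1\Mod c$. If $p=7$ and $c'\ell=7T+\ep$ with
$\ep=\pm1$, the second is
\begin{equation}\label{eq:S0}
S_{0\infty}^{(\ell)}(0,n,c',\mu_7;0):=\ep(-1)^T\sum_{B\,(c')^*}
e\Big(-\frac{T(3T+\ep)}2\cdot\frac{\bar B}{c'}\Big)\psi(B,c')\,e\Big(\frac{nB}{c'}\Big).
\end{equation}
Otherwise it is zero. These are the sums \cite[(2.7)--(2.9)]{SunVanishing}. There
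$-\bar B$ is called $C$, the sign $\ep(-1)^T$ appears as $(-1)^{7T}$ or
$(-1)^{7T-7}$, and $\frac12T(3T-1)$ is written $\frac32(T-1)^2+\frac52(T-1)+1$.

Let $\chi=\leg{12}{\cdot}$, so that $\chi(6j\pm1)=(-1)^j$ and $\chi(x)=0$ when
$(x,6)>1$. For $(h,k)=1$ define
\[
f_{h,k}(x):=\chi(x)\,e\Big(\frac{h(x^2-1)}{24k}\Big),\qquad x\in\Z.
\]
This function is even, and it depends only on $h$ modulo $k$ because
$24\mid x^2-1$ whenever $\chi(x)\ne0$. As $h$ and $k$ are not both even,
\begin{equation}\label{eq:anti}
f_{h,k}(x+6k)=(-1)^{k+h(k+1)}f_{h,k}(x)=-f_{h,k}(x).
\end{equation}
The next lemma is all that we need to know about Dedekind sums.

\begin{lemma}[cf.\ \cite{Fischer,Whiteman}]\label{lem:gauss}
For $(h,k)=1$ and $m\in\Z$,
\[
\frac1{\sqrt{12k}}\sum_{x\,(12k)}f_{h,k}(x)\,e\Big(\frac{mx}{12k}\Big)
=\psi(h,k)\,f_{-\bar h,k}(m).
\]
\end{lemma}

\begin{proof}
For $y>0$, the transformation law of Dedekind's eta function
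\cite[\S74]{Rademacher} reads
\[
\eta\Big(\frac{h+iy}k\Big)=\psi(h,k)\,e\Big(\frac{h+\bar h}{24k}\Big)\,y^{-1/2}\,
\eta\Big(\frac{-\bar h+i/y}k\Big).
\]
Inserting Euler's series $\eta(\tau)=\frac12\sum_{x\in\Z}\chi(x)e(x^2\tau/24)$
gives
\[
\sum_{x\in\Z}f_{h,k}(x)e^{-\pi x^2y/(12k)}
=y^{-1/2}\sum_{m\in\Z}\psi(h,k)f_{-\bar h,k}(m)\,e^{-\pi m^2/(12ky)}.
\]
Let $F(m)$ be the left side of the lemma. By Poisson summation on each class
modulo $12k$, the sum over $x$ also equals
$y^{-1/2}\sum_{m}F(m)e^{-\pi m^2/(12ky)}$. Both sequences of coefficients are
even in $m$, so comparing powers of $e^{-\pi/(12ky)}$ shows that they agree.
\end{proof}

Let $\zeta:=e(1/p)$. \emph{Exponents of $p$-th roots of unity are always read in
$\F_p$.} Thus $\zeta^{x/2}=(-1)^xe(\frac x{2p})$ for $x\in\Z$, and
\begin{equation}\label{eq:br}
\br x:=\zeta^{x/2}-\zeta^{-x/2}=(-1)^x\,2i\sin\big(\tfrac{\pi x}p\big)
\end{equation}
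is an odd function on $\F_p$ which vanishes only at $0$. For $j\in\F_p$, let
$\kappa(j)$ be the integer in $(-\frac p2,\frac p2)$ representing $j$.

\begin{lemma}[Eisenstein]\label{lem:saw}
For $j\in\F_p$ we have
$\displaystyle\sum_{b\,(p)^*}\frac{\zeta^{-jb}}{\br b}=\kappa(j)$.
\end{lemma}

\begin{proof}
At $j=0$ the sum vanishes because $\br b$ is odd. Passing from $j$ to $j+1$ adds
$-\sum_{b\,(p)^*}\zeta^{-(2j+1)b/2}$, which is $1$ unless $j=\frac{p-1}2$.
\end{proof}

\section{Proof of part (i) of Theorem~\ref{thm:main}}\label{sec:i}

Fix $n$ and $c$, and put $D:=1-24n$. Since $3$ is a quadratic non-residue modulo
both $5$ and $7$, we can choose $\nu\in\{1,3\}$ and $u\in\F_p$ with
\begin{equation}\label{eq:u}
\nu D\equiv u^2\Mod p .
\end{equation}
When $p\mid D$ we take $\nu=3$.

\begin{proposition}\label{prop:shape}
There are complex numbers $\alpha,\beta$, independent of $\ell$, such that
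\begin{enumerate}
\item[(a)] $S_p^{(\ell)}(n,c)=0$ if $u=0$;
\item[(b)] $S_p^{(\ell)}(n,c)=\alpha\br\ell/\br{u\ell}$ if $u\neq0$ and $\nu=3$;
\item[(c)] $S_p^{(\ell)}(n,c)=\alpha\br\ell/\br{u\ell}+\beta\br\ell\br{u\ell}$ if
$\nu=1$ and $p=7$.
\end{enumerate}
\end{proposition}

We have $5\mid D$ exactly when $n\equiv4\Mod5$, and $7\mid D$ exactly when
$n\equiv5\Mod7$. So (a) is part (i) of Theorem~\ref{thm:main}.

To prove the proposition, we first rewrite \eqref{eq:Sinf} in terms of $\zeta$.
By \eqref{eq:br},
\[
\sin\big(\tfrac{\pi\ell}p\big)\,
\frac{(-1)^{\ell c}\,e\big(-\frac{3c'a\ell^2}{2p}\big)}{\sin(\frac{\pi a\ell}p)}
=(-1)^{\ell(c'+1)(a+1)}\,\frac{\br\ell}{\br{a\ell}}\,\zeta^{-3c'a\ell^2/2},
\]
and the sign is $+1$ because $(a,c')=1$. Hence
\begin{equation}\label{eq:K}
\sin\big(\tfrac{\pi\ell}p\big)e(-\tfrac18)S_{\infty\infty}^{(\ell)}(0,n,c,\mu_p)
=-i\br\ell K_\ell,\qquad
K_\ell:=\sum_{d\,(c)^*}\frac{\zeta^{-3c'a\ell^2/2}}{\br{a\ell}}\,G(d),
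\end{equation}
where $G(d):=\psi(d,c)e(nd/c)$. Lemma~\ref{lem:gauss} with $m=1$ gives
\begin{equation}\label{eq:G}
G(d)=\frac1{\sqrt{12c}}\sum_{x\,(12c)}\chi(x)\,
e\Big(\frac{d(x^2-D)}{24c}+\frac x{12c}\Big).
\end{equation}

\subsection{Case \texorpdfstring{$p\nmid c'$}{c' coprime to p}}

Put $w:=\zeta^{u/(12c')}$. For $t\in\F_p^*$, let $\ep(t):=\mp1$ if $p=7$ and
$t=\pm1$, and let $\ep(t):=0$ otherwise. Define
\begin{equation}\label{eq:Phi}
\Phi(t):=\leg\nu p\sum_{x\,(p)}\kappa\Big(\frac{t^2+1-\nu x^2}{4t}\Big)w^x+7\ep(t).
\end{equation}

\begin{lemma}\label{lem:factor}
There is a number $W$, independent of $\ell$, such that
\[
S_p^{(\ell)}(n,c)=-\frac{iW}{\sqrt p}\,\br\ell\,\Phi(6c'\ell).
\]
\end{lemma}

\begin{proof}
Let $t:=6c'\ell\in\F_p^*$ and $\xi:=\zeta^{1/(24c')}$, so that $w=\xi^{2u}$. Fix
an integer $m$ with $pm\equiv1\Mod{12c'}$, and set
\[
H(B):=\psi(B,c')\,f_{-\bar B,c'}(m)\,e\Big(\frac{nB}{c'}\Big),\qquad
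W:=\sum_{B\,(c')^*}H(B).
\]

\emph{The sum $S_{\infty\infty}^{(\ell)}$.} By the Chinese remainder theorem we
may write $d=pB+c'b$ and $x=pmx_1+12c'x_2$, with $B\,(c')^*$, $b\,(p)^*$,
$x_1\,(12c')$ and $x_2\,(p)$. Then $x\equiv x_1\Mod{12c'}$, so $\chi(x)=\chi(x_1)$
and $x^2\equiv x_1^2\Mod{24c'}$. In $\F_p$ we have $b=d/c'$ and $x_2=x/(12c')$.
The summand of \eqref{eq:G} is therefore
\[
f_{B,c'}(x_1)\,e\Big(\frac{mx_1}{12c'}\Big)e\Big(\frac{nB}{c'}\Big)
\cdot\xi^{d(x^2-D)+2x},
\]
and its last factor does not depend on $x_1$. Summing over $x_1$ by
Lemma~\ref{lem:gauss}, we get
\[
G(d)=\frac{H(B)}{\sqrt p}\sum_{x\,(p)}\xi^{d(x^2-D)+2x}.
\]
Let $g:=\sum_{x\,(p)}\xi^{x^2}$, so that $\sum_{x\,(p)}\xi^{jx^2}=\leg jp g$ for
$j\in\F_p^*$. Completing the square in each of the two sums below, and using
\eqref{eq:u} in the second, we find
\[
\sum_{x\,(p)}\xi^{d(x^2-D)+2x}=\leg dp g\,\xi^{-Dd-a}
=\leg\nu p\sum_{x\,(p)}\xi^{a(\nu x^2-1)+2ux}.
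\]
We substitute this in \eqref{eq:K}, noting that
$\zeta^{-3c'a\ell^2/2}=\xi^{-at^2}$ and that $B$ and the class of $a$ modulo $p$
vary independently. The result is
\[
K_\ell=\frac W{\sqrt p}\leg\nu p\sum_{x\,(p)}w^x
\sum_{a\,(p)^*}\frac{\xi^{-a(t^2+1-\nu x^2)}}{\br{a\ell}}.
\]
Since $\xi=\zeta^{\ell/(4t)}$, Lemma~\ref{lem:saw} with $b=a\ell$ evaluates the
inner sum as $\kappa\big(\frac{t^2+1-\nu x^2}{4t}\big)$. This produces the first
term of \eqref{eq:Phi}.

\emph{The sum $S_{0\infty}^{(\ell)}$.} Suppose that $p=7$ and $c'\ell=7T+\ep$ with
$\ep=\pm1$. Equivalently, $\ep(t)=\ep\neq0$. The integer $m':=1+6\ep T$ satisfies
\[
\chi(m')=(-1)^T,\qquad \frac{m'^2-1}{24}=\frac{T(3T+\ep)}2,\qquad
7m'=1+6\ep c'\ell .
\]
The first two equations turn \eqref{eq:S0} into
$\ep\sum_B\psi(B,c')f_{-\bar B,c'}(m')e(nB/c')$. The third, multiplied by the odd
number $m$, gives $m'\equiv m+6c'\ell\Mod{12c'}$. So \eqref{eq:anti} yields
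\[
S_{0\infty}^{(\ell)}(0,n,c',\mu_7;0)=\ep(-1)^\ell\,W .
\]
By \eqref{eq:br}, the contribution of this sum to \eqref{eq:Sp} is
$-\frac{iW}{\sqrt7}\br\ell\cdot7\ep$. This produces the second term of
\eqref{eq:Phi}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shape} when $p\nmid c'$]
Write $X_j:=w^j+w^{-j}$ and $Y_j:=w^j-w^{-j}$. For $t=6c'\ell$ we have
$w^t=\zeta^{u\ell/2}$, that is,
\[
Y_t=\br{u\ell}.
\]
Both $\Phi(t)$ and $Y_t$ are odd in $t$, so it is enough to consider
$1\le t\le\frac{p-1}2$. Table~\ref{tab:Phi} lists $\Phi(t)$, read off from
\eqref{eq:Phi}. For instance, in the third row $\kappa(x^2-3)$ equals
$-3,-2,1,-1$ at $x=0,\pm1,\pm2,\pm3$, and so $\Phi(1)=3+2X_1-X_2+X_3-7$. The last
column follows from $Y_tX_j=Y_{t+j}+Y_{t-j}$ and $Y_{p-j}=Y_{-j}=-Y_j$.

\begin{table}[!htbp]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|ccc|c|c|c|}
\hline
$p$&$\nu$&$t$&$(t^2+1-\nu x^2)/(4t)$&$\Phi(t)$&$P_t:=Y_t\Phi(t)$\\
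\hline
5&3&1&$3x^2-2$&$2-X_1$&$2Y_1-Y_2$\\
5&3&2&$-x^2$&$X_1-X_2$&$2Y_1-Y_2$\\
\hline
7&3&1&$x^2-3$&$-4+2X_1-X_2+X_3$&$-3Y_1+Y_2-2Y_3$\\
7&3&2&$5-3x^2$&$2-2X_1+X_3$&$-3Y_1+Y_2-2Y_3$\\
7&3&3&$2-2x^2$&$-2-X_2+2X_3$&$-3Y_1+Y_2-2Y_3$\\
\hline
7&1&1&$4-2x^2$&$-10+2X_1+3X_2$&$-13Y_1+2Y_2+3Y_3$\\
7&1&2&$5-x^2$&$-2-3X_1+X_2+3X_3$&$-6Y_1-5Y_2-4Y_3$\\
7&1&3&$2-3x^2$&$2-X_1-3X_2+3X_3$&$-6Y_1+2Y_2+3Y_3$\\
\hline
\end{tabular}
\vspace{1ex}
\caption{The values of $\Phi$.}\label{tab:Phi}
\end{table}

(a) Here $\nu=3$ and $w=1$, so every $X_j$ is $2$. The first five rows give
$\Phi(t)=0$.

(b) The same rows show that $P_t$ does not depend on $t$. So $\Phi(6c'\ell)$ is a
constant multiple of $1/\br{u\ell}$.

(c) The last three rows and $Y_t^2=X_{2t}-2$ give
\begin{align*}
P_1-P_3&=-7Y_1, & P_2-P_3&=-7(Y_2+Y_3)=-X_3(P_1-P_3),\\
Y_1^2-Y_3^2&=X_2-X_1, & Y_2^2-Y_3^2&=X_3-X_1=-X_3(Y_1^2-Y_3^2).
\end{align*}
Here $X_2\ne X_1$, since $w$ is a primitive seventh root of unity. With
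$\lambda:=-7Y_1/(X_2-X_1)$, the number $P_t-\lambda Y_t^2$ is therefore
independent of $t$. So $\Phi(6c'\ell)$ is a linear combination of $1/\br{u\ell}$
and $\br{u\ell}$.

In each case Lemma~\ref{lem:factor} gives the assertion.
\end{proof}

\subsection{Case \texorpdfstring{$p\mid c'$}{c' divisible by p}}\label{sec:ramified}

Here $S_{0\infty}^{(\ell)}$ is zero, and \eqref{eq:K} becomes
\[
S_p^{(\ell)}(n,c)=-i\br\ell\sum_{j\,(p)^*}\frac{G_j}{\br{j\ell}},\qquad
G_j:=\sum_{\substack{d\,(c)^*\\ a\equiv j\,(p)}}G(d).
\]

\begin{proof}[Proof of Proposition~\ref{prop:shape} when $p\mid c'$]
The shift $x\mapsto x+12c'$ preserves the class of $x$ modulo $p$ and multiplies
the summand of \eqref{eq:G} by $\zeta^{dx+1}$. Hence the sum \eqref{eq:G} may be
restricted to $x\equiv-a\Mod p$.

The shift $d\mapsto d+c'$ permutes the invertible classes modulo $c$ and preserves
$a$ modulo $p$. The restricted sum shows that $G(d+c')=\zeta^{(a^2-D)/24}G(d)$.
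Thus $G_j=\zeta^{(j^2-D)/24}G_j$, and $G_j=0$ unless $j^2\equiv D\Mod p$.

In (a) and (b) no $j\in\F_p^*$ satisfies this congruence, so
$S_p^{(\ell)}(n,c)=0$. In (c) only $j=\pm u$ remain, and we can take
$\alpha=-i(G_u-G_{-u})$ and $\beta=0$.
\end{proof}

\section{Proof of part (ii) of Theorem~\ref{thm:main}}\label{sec:ii}

Suppose that $S_p^{(\ell)}(n,c)=\sum_{j\,(p)}b_j\zeta^{j\ell}$ for
$1\le\ell\le p-1$, with $b_{-j}=b_j$. By orthogonality,
\begin{equation}\label{eq:orth}
\Delta_p^{r,r'}(n,c)
=\frac12\sum_{\ell\,(p)}\big(\zeta^{-r\ell}-\zeta^{-r'\ell}\big)
\sum_{j\,(p)}b_j\zeta^{j\ell}=\frac p2\,(b_r-b_{r'}),
\end{equation}
where the added term $\ell=0$ is zero. By linearity, it remains to expand the
functions in Proposition~\ref{prop:shape} in powers of $z:=\zeta^\ell$.

For $u=1$ they are $1$ and $\br\ell^2=z-2+z^{-1}$. For $u=2$ and $u=4$ we divide or
multiply
\[
\br\ell=z^{(p+1)/2}-z^{-(p+1)/2}\qquad\text{by}\qquad
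\br{2\ell}=z-z^{-1}\quad\text{or}\quad\br{4\ell}=z^2-z^{-2}.
\]
Table~\ref{tab:b} records the resulting vectors $(b_0,\dots,b_{(p-1)/2})$. The
product $\br\ell\br{u\ell}$ is needed only when $\nu=1$.

\begin{table}[!htbp]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|cc|ccc|c|c|c|}
\hline
$p$&$n\bmod p$&$D\bmod p$&$\nu$&$u$&$\br\ell/\br{u\ell}$&$\br\ell\br{u\ell}$&relations\\
\hline
5&1&2&3&1&$(1,0,0)$&&$b_1=b_2$\\
5&2&3&3&2&$(1,0,1)$&&$b_0=b_2$\\
\hline
7&0&1&1&1&$(1,0,0,0)$&$(-2,1,0,0)$&$b_2=b_3$\\
7&1&5&3&1&$(1,0,0,0)$&&$b_1=b_2=b_3$\\
7&2&2&1&4&$(0,0,1,0)$&$(0,1,-1,0)$&$b_0=b_3$\\
7&3&6&3&2&$(0,1,0,1)$&&$b_0=b_2,\ b_1=b_3$\\
7&4&3&3&4&$(0,0,1,0)$&&$b_0=b_1=b_3$\\
7&6&4&1&2&$(0,1,0,1)$&$(0,0,1,-1)$&$b_0+b_1=b_2+b_3$\\
\hline
\end{tabular}
\vspace{1ex}
\caption{Fourier coefficients of the functions in
Proposition~\ref{prop:shape}.}\label{tab:b}
\end{table}

In each row the listed vectors, and hence all their linear combinations, satisfy
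the relations in the last column. By \eqref{eq:orth}, these are exactly the eleven
identities of part (ii). The proof of Theorem~\ref{thm:main} is complete. \qed

\begin{thebibliography}{Sun24b}

\bibitem[ASD54]{ASD}
A.~O.~L. Atkin and P.~Swinnerton-Dyer, \emph{Some properties of partitions},
Proc. London Math. Soc. (3) \textbf{4} (1954), 84--106.

\bibitem[Bri09]{Bringmann}
K.~Bringmann, \emph{Asymptotics for rank partition functions},
Trans. Amer. Math. Soc. \textbf{361} (2009), 3483--3500.

\bibitem[Dys44]{Dyson}
F.~J. Dyson, \emph{Some guesses in the theory of partitions},
Eureka \textbf{8} (1944), 10--15.

\bibitem[Fis51]{Fischer}
W.~Fischer, \emph{On Dedekind's function $\eta(\tau)$},
Pacific J. Math. \textbf{1} (1951), 83--95.

\bibitem[Gar88]{Garvan88}
F.~G. Garvan, \emph{New combinatorial interpretations of Ramanujan's partition
congruences mod $5$, $7$ and $11$},
Trans. Amer. Math. Soc. \textbf{305} (1988), 47--77.

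\bibitem[Gar19]{Garvan19}
F.~G. Garvan, \emph{Transformation properties for Dyson's rank function},
Trans. Amer. Math. Soc. \textbf{371} (2019), 199--248.

\bibitem[GS23]{GS}
F.~G. Garvan and R.~Sarma, \emph{New symmetries for Dyson's rank function},
arXiv:2301.08960.

\bibitem[Rad73]{Rademacher}
H.~Rademacher, \emph{Topics in Analytic Number Theory}, Springer, 1973.

\bibitem[RG72]{RG}
H.~Rademacher and E.~Grosswald, \emph{Dedekind Sums},
Carus Math. Monographs 16, Math. Assoc. America, 1972.

\bibitem[Sal32]{Salie}
H.~Sali\'e, \emph{\"Uber die Kloostermanschen Summen $S(u,v;q)$},
Math. Z. \textbf{34} (1932), 91--109.

\bibitem[Sun24a]{SunExact}
Q.~Sun, \emph{Exact formulae for ranks of partitions}, arXiv:2406.06294.

\bibitem[Sun24b]{SunVanishing}
Q.~Sun, \emph{Vanishing properties of Kloosterman sums and Dyson's conjectures},
arXiv:2406.07469.

\bibitem[Whi56]{Whiteman}
A.~L. Whiteman, \emph{A sum connected with the series for the partition function},
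Pacific J. Math. \textbf{6} (1956), 159--176.

\end{thebibliography}

\end{document}
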